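\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\wN}{\ge^{w}_{Nak}0}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Minimal $L^2$ integrals and concavity property]
{Minimal $L^2$ integrals and concavity property---optimal conditions on the gain and the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the concavity property of minimal $L^2$ integrals on complete K\"ahler manifolds, for singular hermitian metrics on vector bundles that satisfy H\"ormander's estimate locally, and for all gains $c$ with $\sup_{l\ge t}c(l)e^{-l}\le 2c(t)e^{-t}$ almost everywhere. When $c(t)e^{-t}$ is integrable at infinity, this condition on the gain is also necessary. The condition on the metric is necessary and sufficient for concavity to hold after twisting by Nakano semi-positive bundles, and Griffiths semi-positivity does not suffice. As an application, we obtain a sharp effectiveness result for the strong openness property of these metrics.
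\end{abstract}

\maketitle

\section{Introduction}

After Guan-Zhou \cite{GZsoc} proved Demailly's strong openness conjecture, Guan \cite{Guan} obtained its sharp effective form from a concavity property of minimal $L^2$ integrals on the sublevel sets of a plurisubharmonic function. This property was extended to measurable gains \cite{GY}, to weakly pseudoconvex K\"ahler manifolds (\cite{GMY2}, see also \cite{XZ}), and to modules at boundary points \cite{BGY}. Guan-Mi-Yuan \cite{GMY} proved it for singular hermitian metrics on vector bundles (see also \cite{GMYext}), under four assumptions:
\begin{enumerate}
\item[(a)] the gain $c$ is such that $c(t)e^{-t}$ is decreasing;
\item[(b)] on relatively compact sets, the metric is an increasing limit of $C^2$ metrics which are almost Nakano semi-positive;
\item[(c)] the manifold is weakly pseudoconvex K\"ahler outside a negligible set;
\item[(d)] the weight of the integral is locally bounded below outside an analytic set.
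\end{enumerate}

Following Deng-Ning-Wang-Zhou \cite{DNWZ}, Inayama \cite{Ina} defined singular Nakano semi-positivity by $L^2$ estimates. This notion is implied by (b) (Inayama-Matsumura \cite{IM}), and it holds for direct images of adjoint bundles \cite{IMW}. For such metrics, Liu-Xiao-Yang-Zhou \cite{LXYZ} proved $L^2$ extension and effective strong openness with non-sharp constants, and Liu \cite{Liu1} proved optimal extension for continuous metrics on planar domains. To our knowledge, concavity was not known for them.

In this article, we replace (a) by a necessary and sufficient condition, (b) by a local $L^2$ estimate, and (c) by the existence of a complete K\"ahler metric, and we remove (d).

\subsection{Singular hermitian metrics on vector bundles}
Let $E$ be a holomorphic vector bundle of rank $r$ on a connected $n$-dimensional complex manifold $M$. A \emph{measurable metric} $H$ on $E$ is a hermitian form with measurable coefficients that is finite and positive definite almost everywhere. For an $E$-valued $(n,0)$ form $v$, $|v|^2_H$ is a measure on $M$. We view $\dbar v$ as a $(0,1)$ form with values in $K_M\otimes E$, so that a K\"ahler form $\omega$ gives a measure $|\dbar v|^2_{H,\omega}$.

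\begin{Definition}\label{d:nak}
A measurable metric $H$ is \emph{tame} if it is locally bounded below by a smooth metric, and its coefficients are in $L^p_{loc}(M\setminus V)$ for some $p>1$ and some nowhere dense analytic set $V$.

We write $\Theta_H\wN$ if, in addition, $V$ can be chosen so that each point of $M\setminus V$ has a basis of open neighborhoods $U\Subset M\setminus V$ with
\begin{equation}\label{e:P}
\inf_{g\in H^0(U,K_M\otimes E)}\int_U|v-g|^2_He^{-\phi}\le\int_U|\dbar v|^2_{H,\ddb\phi}\,e^{-\phi}
\end{equation}
for all smooth $E$-valued $(n,0)$ forms $v$ and all smooth strictly plurisubharmonic functions $\phi$ defined near $\overline U$.
\end{Definition}

\begin{Remark}\label{r:metrics}
(1) Suppose that $H$ is locally bounded below and $\varphi=-\log\det H$ is locally quasi-plurisubharmonic. Then $H\le Ce^{-\varphi}$ locally, so $H$ is tame, with $p=2$ and $V$ the zero set of the multiplier ideal sheaf $\mathcal I(2\varphi)$. Up to a null set, this applies to Griffiths semi-positive metrics and to the metrics in (b).

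(2) Inequality \eqref{e:P} is the optimal $L^2$ estimate of \cite{DNWZ} for smooth exact data. Hence $\Theta_H\wN$ if $H$ is locally Nakano semi-positive in the sense of \cite{Ina,LXYZ}. The metrics with $\Theta_H\ge^s_{Nak}0$ of \cite{GMY} satisfy that estimate on Stein coordinate sets by \cite[Theorem 1.2]{IM}, so they are included too.

(3) If $\Theta_H\wN$ and $\varphi\not\equiv-\infty$ is plurisubharmonic, then $\Theta_{He^{-\varphi}}\wN$. For tameness, add to $V$ the zero set of $\mathcal I(q\varphi)$ with $q$ large and use H\"older's inequality. For \eqref{e:P}, use the weights $\phi+\varphi_j$ with $\varphi_j\downarrow\varphi$ smooth and plurisubharmonic, then Montel's theorem and Fatou's lemma.
\end{Remark}

\subsection{Main results: concavity property and its optimality}\label{s:main}
We say that $M$ satisfies \emph{condition $(A')$} if $M\setminus X$ has a complete K\"ahler metric for some closed null set $X$ across which $L^2$ holomorphic functions extend locally. Assume this. Let $\Psi\not\equiv-\infty$ be any plurisubharmonic function on $M$, and let $h$ be a measurable metric on $E$ with
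$$\Theta_{he^{-\Psi}}\wN .$$
Denote $\Omega_t:=\{\Psi<-t\}$. Let $\mathcal F$ be the space of $E$-valued holomorphic $(n,0)$ forms defined on some $\Omega_t$, two forms being identified when they agree on some $\Omega_t$. Let
$$\mathcal N:=\Big\{g\in\mathcal F:\int_{\Omega_t}|g|^2_he^{-\Psi}<+\infty\text{ for some }t\Big\}.$$
A \emph{constraint} is any subset $\mathcal A\subset\mathcal F$ with $\mathcal A+\mathcal N\subset\mathcal A$.

Let $T\in[-\infty,+\infty)$. A \emph{gain} is a positive Borel function $c$ on $(T,+\infty)$ such that $c$ and $1/c$ are locally bounded. Fix $T_1>T$. For $t\ge T$, denote
$$G(t):=\inf\Big\{\int_{\Omega_t}|f|^2_hc(-\Psi):f\in H^0(\Omega_t,K_M\otimes E),\ f\in\mathcal A\Big\}$$
and $x(t):=\int_{T_1}^tc(l)e^{-l}dl$.

\begin{Theorem}\label{t:main}
Assume that
\begin{equation}\label{e:gain}
\sup_{l\ge t}c(l)e^{-l}\le 2\,c(t)e^{-t}\quad\text{for almost every }t>T.
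\end{equation}
If $G(t)<+\infty$ for some $t\ge T$, then $G$ is finite on $(T,+\infty)$, it is a concave function of $x(t)$ there, and $\lim_{t\to+\infty}G(t)=0$. If $x(T)>-\infty$, then also $\lim_{t\to T+0}G(t)=G(T)<+\infty$.
\end{Theorem}

For example, every Borel function with values in $[1,2]$ satisfies \eqref{e:gain}.

\begin{Remark}
The setting of \cite{GMY} is a special case. There the sublevel sets are those of $\min\{\psi-2\log|F|,-T\}$. Delete $\{F=0\}$ from $M$ and take $\Psi=\psi-2\log|F|$. Condition $(A')$ holds by Lemma \ref{l:complete}, since weakly pseudoconvex K\"ahler manifolds have complete K\"ahler metrics. The curvature condition holds by Remark \ref{r:metrics}. Prescribing germs modulo modules $J_{z_0}\supset I(h,\Psi)_{z_0}$, at interior or boundary points, defines a constraint.

When $x(T)=-\infty$, the continuity at $T$ in \cite{GMY} comes from the closedness of those modules, and it fails for general constraints. For instance, let $M=\C\times\{|z_2|<1\}$, $\Psi=\log|z_1|^2$, $h=c=1$, and require $f(0,z_2)-e^{z_2}$ to be a polynomial. Then $G=0$ on $\R$ and $G(-\infty)=+\infty$.
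\end{Remark}

If $x(+\infty)=+\infty$, concavity only says that $G$ vanishes identically. In the remaining case, \eqref{e:gain} describes exactly the gains for which concavity always holds.

\begin{Theorem}\label{t:gain}
Let $c$ be a gain with $x(+\infty)<+\infty$ which does not satisfy \eqref{e:gain}. Then there is a subharmonic function $\Psi$ on $\C$ with $\Psi(0)=-\infty$ such that, for the trivial line bundle, $he^{-\Psi}=|z|^{-2}$ and $\mathcal A=\{f\,dz:f(0)=1\}$, the function $G$ is finite on some interval and is not concave in $x$ there.
\end{Theorem}

The curvature condition is also characterized by concavity.

\begin{Theorem}\label{t:curv}
Let $H$ be a tame metric on a holomorphic vector bundle over an arbitrary complex manifold. The following are equivalent:

$(1)$ $\Theta_H\wN$;

$(2)$ for every coordinate ball $U$, every disc $\Delta=\{|\tau|<R\}$, and every smooth Nakano semi-positive metric $H'$ on a trivial vector bundle over $U\times\Delta$, the conclusion of Theorem \ref{t:main} holds on $U\times\Delta$ for $h=H\otimes H'$, $\Psi=\log|\tau|^2$, $c\equiv1$ and all constraints.
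\end{Theorem}

We do not know whether concavity without the auxiliary bundle, for all $\Psi$, already implies $(1)$.

\begin{Remark}\label{r:examples}
Theorem \ref{t:main} is false if $he^{-\Psi}$ is only Griffiths semi-positive, even for smooth $h$ and $n=r=2$. It is also false on weakly pseudoconvex manifolds that are not K\"ahler.
\end{Remark}

\subsection{Application: effectiveness of the strong openness property}
Let $M$ satisfy $(A')$, let $\Theta_{H_0}\wN$, and let $\varphi\not\equiv-\infty$ be a negative plurisubharmonic function with $\varphi(o)=-\infty$. Let $\mathcal E_a$ be the module of germs at $o$ of holomorphic sections of $K_M\otimes E$ that are square integrable for $H_0e^{-a\varphi}$. For $f\in H^0(M,K_M\otimes E)$ with $\int_M|f|^2_{H_0}<+\infty$, suppose that $a_0:=\sup\{a\ge0:f_o\in\mathcal E_a\}$ is finite, and denote
$$C_f:=\inf\Big\{\int_M|\tilde f|^2_{H_0}e^{\varphi}:\tilde f\in H^0(M,K_M\otimes E),\ (\tilde f-f)_o\in\bigcup_{a>a_0}\mathcal E_a\Big\}.$$

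\begin{Corollary}\label{c:eff}
If $a>0$ and $(1+\frac1a)C_f>\int_M|f|^2_{H_0}$, then $f_o\in\mathcal E_a$. The factor $1+\frac1a$ is optimal.
\end{Corollary}

This is the constant of \cite{Guan}; see \cite{GMY} for metrics as in (b). For metrics defined by $L^2$ estimates, the result of \cite{LXYZ}, where $\varphi=-\log\det H_0$, has a factor of logarithmic growth in $1/a$.

\section{Preparations}

In Section \ref{s:L2}, Section \ref{s:G} and the appendix we keep the assumptions on $M,\Psi,h$ made in Section \ref{s:main}, and write $H:=he^{-\Psi}$ and $s:=-\Psi$.

\subsection{$L^2$ methods}\label{s:L2}
Let $t_0<t_2$ be real numbers. Let $b$ be a smooth decreasing function on $\R$, equal to $1$ near $(-\infty,t_0]$ and to $0$ near $[t_2,+\infty)$. Let $f\in H^0(\Omega_{t_0},K_M\otimes E)$, extended by zero to $M$, satisfy
\begin{equation}\label{e:strips}
\int_{\{t_0<s\le t\}}|f|^2_H<+\infty\quad\text{for all }t\in(t_0,+\infty).
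\end{equation}
The following lemma is proved in the appendix.

\begin{Lemma}\label{l:L2}
Let $k$ be a positive continuous function on $\R$ which is constant near $+\infty$ and equals $Ae^{Nt}$ near $-\infty$, where $A,N>0$. Put
$$w(t):=\int_{-\infty}^tkb,\qquad\rho(t):=\int_{-\infty}^twb,$$
and assume that $k\rho\le w^2$. Then there is $\tilde f\in H^0(M,K_M\otimes E)$ with
$$\int_M|\tilde f-(1-b(s))f|^2_Hk(s)\le\int_Mw(s)|b'(s)|\,|f|^2_H .$$
\end{Lemma}

The functions $w,\rho$ and the condition $k\rho\le w^2$ are adapted from the optimal extension theorem of Guan-Zhou \cite{GZext}, which already allows non-monotone gains. The constant $2$ in \eqref{e:gain} comes from the identity $(w^2)'=2k\rho'$.

\begin{Lemma}\label{l:L2gain}
Let $c$ be a gain satisfying \eqref{e:gain}, and $k(t):=c(t)e^{-t}$. Let $T\le t_1<t_0$ and $\int_{t_1}^{t_2}k<+\infty$. Then there is $\tilde f\in H^0(\Omega_{t_1},K_M\otimes E)$ with $\tilde f-f\in\mathcal N$ and
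\begin{equation}\label{e:L2gain}
\int_{\Omega_{t_1}}|\tilde f-(1-b(s))f|^2_Hk(s)\le\Big(\int_{t_1}^{t_2}k\Big)\int_M|b'(s)|\,|f|^2_H .
\end{equation}
\end{Lemma}

\begin{proof}
The function $m(t):=\sup\{k(l):l\ge\min\{t,t_2\}\}$ is finite and decreasing. Increase $k$ by setting it equal to $m(t_2)$ on $[t_2,+\infty)$. Then $k\le m$ everywhere and $m\le2k$ almost everywhere. It suffices to prove \eqref{e:L2gain} for this new $k$, because finiteness of the left side then gives $\tilde f-f\in\mathcal N$.

Suppose first that $t_1>T$. For large $j$, the function $m_j(t):=j\int_{t-1/j}^tm$ is continuous and decreasing on $[t_1,+\infty)$. We have $m_j\ge m$, and $m_j\to m$ boundedly almost everywhere. Let $\nu$ be the image under $s$ of a smooth volume form of finite mass on $M$. Choose continuous functions $q_j$ on $[t_1,+\infty)$, with $q_j(t_1)=m_j(t_1)$ and $q_j=m(t_2)$ on $[t_2+1,+\infty)$, which converge to $k$ almost everywhere on $(t_1,+\infty)$ for the measure $dt+\nu$. Define
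$$k_j(t):=\begin{cases}m_j(t_1)e^{j(t-t_1)},&t\le t_1,\\ \min\{m_j(t),\max\{m_j(t)/2,q_j(t)\}\},&t\ge t_1.\end{cases}$$
Then $\liminf k_j(s)\ge k(s)$ almost everywhere on $\Omega_{t_1}$, and $\int_{t_1}^{t_2}k_j\to\int_{t_1}^{t_2}k$.

Let $w_j,\rho_j$ be associated with $k_j$. On $(-\infty,t_1]$ we have $w_j^2=k_j\rho_j$. For $t\ge t_1$,
$$w_j(t)^2=m_j(t_1)\rho_j(t_1)+\int_{t_1}^t2k_j\rho_j'\ge m_j(t)\rho_j(t)\ge k_j(t)\rho_j(t).$$
So Lemma \ref{l:L2} gives forms $\tilde f_j$. Note that $w_j\le m_j(t_1)/j+\int_{t_1}^{t_2}k_j$ and that $k_j\ge m(t_2)/2$ on $[t_1,+\infty)$. The differences of the $\tilde f_j$ are therefore bounded in $L^2(\Omega_{t_1},H)$. As $H$ is locally bounded below, a subsequence converges locally uniformly on $\Omega_{t_1}$, and Fatou's lemma gives \eqref{e:L2gain}. The case $t_1=T$ follows by letting $t_1\downarrow T$ and extracting a limit in the same way.
\end{proof}

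\subsection{A Bochner inequality for singular metrics}
Let $(D,\omega)$ be a K\"ahler manifold, and let $H$ be a measurable metric over $D$ which is locally bounded below and has locally integrable coefficients. Pointwise inner products are taken with respect to $H$ and $\omega$, and $(\cdot,\cdot)_w$, $\|\cdot\|_w$ denote the $L^2$ product and norm with an additional weight $w$.

Let $\alpha=\sum d\bar z_j\otimes\alpha_j\in L^2_{loc}(H)$, written at a point where the $dz_j$ are orthonormal. For a real function $\rho$ and a real form $\gamma=i\sum\gamma_{j\bar l}\,dz_j\wedge d\bar z_l$, put
$$\iota_\rho\alpha:=\sum\frac{\partial\rho}{\partial z_j}\alpha_j,\qquad\gamma[\alpha]:=\sum\gamma_{j\bar l}\langle\alpha_j,\alpha_l\rangle .$$
We write $\vartheta\alpha=u$ if $u\in L^2_{loc}(H)$ and $\int\langle\dbar v,\alpha\rangle=\int\langle v,u\rangle$ for all $v\in C_c^\infty$, or equivalently for all $v\in C^1_c$. In that case $\vartheta(\rho\alpha)=\rho\,\vartheta\alpha-\iota_\rho\alpha$ for $\rho\in C^1$. We call $\alpha$ \emph{exact} if it is a limit in $L^2_{loc}(H)$ of forms $\dbar v$ with $v$ smooth.

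For $\beta$ with compact support such that $\vartheta\beta$ exists, and for $\rho\in C^2$, denote
$$Q_\rho(\beta):=\int\Big(\rho|\vartheta\beta|^2-2\re\langle\vartheta\beta,\iota_\rho\beta\rangle+(\ddb\rho)[\beta]\Big).$$
This expression is \emph{linear} in $\rho$, and expanding the square shows that
\begin{equation}\label{e:Qphi}
Q_{e^{-\phi}}(\beta)=\int e^{\phi}|\vartheta(e^{-\phi}\beta)|^2-\int e^{-\phi}(\ddb\phi)[\beta].
\end{equation}
For smooth metrics, $Q_\rho$ occurs in the $\partial\dbar$-Bochner-Kodaira formula (see \cite{Ber}). The proof below uses concentrating weights, as in \cite{DNWZ}, and averages over their centers. A different averaging argument, based on linearity in the dual metric, appears in \cite{Liu2,Mat}. The localization is analogous to that of the Bakry-\'Emery condition in \cite{AMS}.

\begin{Lemma}\label{l:bochner}
Assume that each point of $D$ has a local potential $P$ of $\omega=\ddb P$ and a basis of neighborhoods on which \eqref{e:P} holds for $\phi=NP$, for all $N>0$. Let $\alpha$ be exact, and assume that $\vartheta\alpha$ exists. Then for all real $\theta\in C_c^\infty(D)$ and all nonnegative $\rho\in C^2(D)$,
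\begin{equation}\label{e:bochner}
Q_\rho(\theta\alpha)+2\int\rho\,|\dbar\theta|^2|\alpha|^2\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
In local coordinates, put
$$P^a(z):=P(z)-P(a)-2\re\Big(\sum P_j(a)(z_j-a_j)+\tfrac12\sum P_{jl}(a)(z_j-a_j)(z_l-a_l)\Big),$$
where subscripts on $P$ denote derivatives. By Taylor's formula,
\begin{equation}\label{e:taylor}
P^{z+\eta}(z)=\sum P_{j\bar l}(z)\eta_j\bar\eta_l+O(|\eta|^3),
\end{equation}
and this expansion can be differentiated in $z$. By linearity and a partition of unity, we may assume that $\rho$ has compact support in one of the given neighborhoods $U$, so small that $P^a(z)\ge\epsilon|z-a|^2$ for $a,z\in U$, with $\epsilon>0$. Only the values of $\theta$ near the support of $\rho$ matter, so we may also assume that $\theta\in C_c^\infty(U)$.

Fix $a\in U$. Let $\beta=\theta\alpha$, $\phi=NP^a$ and $W=e^\phi\vartheta(e^{-\phi}\beta)$, and take norms on $U$ with the weight $e^{-\phi}$. Inequality \eqref{e:P} holds for $\phi$, since $\phi-NP$ is the real part of a holomorphic polynomial. For $v$ smooth and $g$ holomorphic on $U$ we have $(\dbar v,\beta)=(v-g,W)$. Hence $|(\dbar v,\beta)|\le N^{-1/2}\|\dbar v\|\|W\|$, and by exactness $|(\alpha,\beta)|\le N^{-1/2}\|\alpha\|\|W\|$. It follows that
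$$\|W\|^2\ge2N\theta(a)(\alpha,\beta)-N\theta(a)^2\|\alpha\|^2 .$$
By \eqref{e:Qphi}, $Q_{e^{-\phi}}(\beta)=\|W\|^2-N\|\beta\|^2$. Thus
$$Q_{e^{-NP^a}}(\beta)+\int_UN(\theta-\theta(a))^2e^{-NP^a}|\alpha|^2\ge0 .$$
Integrate this in $a$ against $d\nu_N=(N/\pi)^n\rho\det(P_{j\bar l})\,dV$, where $dV$ is Lebesgue measure. We obtain $Q_{\rho_N}(\beta)+\int_U\kappa_N|\alpha|^2\ge0$, with
$$\rho_N(z)=\int e^{-NP^a(z)}d\nu_N(a),\qquad\kappa_N(z)=\int N(\theta(z)-\theta(a))^2e^{-NP^a(z)}d\nu_N(a).$$
Substitute $a=z+y/\sqrt N$. By \eqref{e:taylor}, both integrands, and the $z$-derivatives of order at most two of the first one, are bounded by $C(1+|y|^4)e^{-\epsilon|y|^2}$. Dominated convergence shows that $\rho_N\to\rho$ in $C^2$ on the support of $\theta$. It also shows that $\kappa_N$ converges boundedly to $\rho$ times the Gaussian mean of $(d\theta(y))^2$, that is, to $2\rho|\dbar\theta|^2$. This proves \eqref{e:bochner}.
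\end{proof}

As in \cite{Dem00,GMY}, we solve $\dbar$ with an error term. The following version needs no positivity.

\begin{Lemma}\label{l:approx}
Let $k,w$ be positive continuous functions on $D$, let $\delta>0$, and let $v$ be smooth with $\|\dbar v\|_w<+\infty$. Then there are $u$ and an exact $\alpha$, of finite norms, with
$$\dbar u+\delta\alpha=\dbar v,\qquad\vartheta(w\alpha)=ku,\qquad\|u\|_k^2+\delta\|\alpha\|_w^2=(\dbar v,\alpha)_w .$$
The same holds on $E\otimes\C^d$ when $k,w$ are positive definite $d\times d$ matrix functions.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\{(v',\dbar v'):v'\in C_c^\infty(D)\}$ for the norm whose square is $\|\cdot\|_k^2+\delta^{-1}\|\cdot\|_w^2$. Let $(u,\dbar u)$ be the orthogonal projection of $(0,\dbar v)$ on $\Gamma$, and $\alpha:=(\dbar v-\dbar u)/\delta$. Then $\alpha$ is exact, and $(v',u)_k=(\dbar v',\alpha)_w$ for all $(v',\dbar v')\in\Gamma$. This gives the second identity, and $v'=u$ gives the third.
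\end{proof}

\section{Properties of $G(t)$}\label{s:G}

Let $c$ satisfy \eqref{e:gain}, and denote $k(t)=c(t)e^{-t}$ and
$$\|f\|_t^2:=\int_{\Omega_t}|f|^2_hc(-\Psi)=\int_{\Omega_t}|f|_H^2k(s).$$
The function $G$ is decreasing. If it is finite somewhere, then $G(t)\to0$ as $t\to+\infty$, because $\{\Psi=-\infty\}$ is a null set. The infimum defining $G$ need not be attained, so we work with almost minimal forms.

\begin{Lemma}\label{l:three}
Let $T\le t_1<t_0<t_2$ and $x_j:=x(t_j)$. If $x_1>-\infty$ and $G(t_0)<+\infty$, then
$$G(t_1)-G(t_0)\le\big(\sqrt{x_2-x_1}+\sqrt{x_2-x_0}\big)^2\,\frac{G(t_0)-G(t_2)}{x_2-x_0}.$$
\end{Lemma}

\begin{proof}
Let $\epsilon>0$, and choose $f\in\mathcal A$ on $\Omega_{t_0}$ with $\|f\|^2_{t_0}\le G(t_0)+\epsilon$. Then \eqref{e:strips} holds, and
$$d:=\int_{\{t_0<s\le t_2\}}|f|^2_Hk(s)\le G(t_0)-G(t_2)+\epsilon .$$
Let $\nu$ be the finite measure on $(t_0,t_2)$ which is the image of $|f|_H^2$ under $s$. The function $k/(x_2-x_0)$ is a limit in $L^1(dt+\nu)$ of nonnegative functions in $C_c^\infty((t_0,t_2))$ with Lebesgue integral $1$. Take one of these, close enough to the limit, as $-b'$. With $L:=(x_2-x_1)/(x_2-x_0)$, Lemma \ref{l:L2gain} gives $\tilde f$ on $\Omega_{t_1}$ such that $g:=\tilde f-f\in\mathcal N$ and $\|\tilde f-(1-b(s))f\|^2_{t_1}\le Ld+\epsilon$. Hence
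$$\|\tilde f-\mathbb I_{\Omega_{t_0}}f\|_{t_1}\le R:=\sqrt{Ld+\epsilon}+\sqrt d .$$
For every $\lambda\in\C$ we have $f+\lambda g\in\mathcal A$, so $\|f+\lambda g\|^2_{t_0}\ge\|f\|^2_{t_0}-\epsilon$. Therefore $|(f,g)_{t_0}|\le\sqrt\epsilon\,\|g\|_{t_0}\le\sqrt\epsilon R$, and
$$G(t_1)\le\|\tilde f\|^2_{t_1}=\|f\|^2_{t_0}+2\re(f,g)_{t_0}+\|\tilde f-\mathbb I_{\Omega_{t_0}}f\|^2_{t_1}\le G(t_0)+(\sqrt\epsilon+R)^2 .$$
Let $\epsilon\to0$.
\end{proof}

\section{Proofs of Theorem \ref{t:main} and Corollary \ref{c:eff}}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:three}, $G(t)$ is finite whenever $x(t)>-\infty$. Write $G(t)=g(x(t))$. If $g$ is differentiable at $x_0>x_1$, then letting $x_2\downarrow x_0$ in Lemma \ref{l:three} gives
$$g'(x_0)\le S(x_0),\qquad\text{where }S(x):=\frac{g(x)-g(x_1)}{x-x_1}.$$
As $g$ is decreasing, its distributional derivative satisfies $dg\le g'\,dx\le S\,dx$. Hence $dS=(dg-S\,dx)/(x-x_1)\le0$. Since also $S(x-0)\ge S(x)\ge S(x+0)$, the function $S$ is decreasing on $\{x>x_1\}$. This holds for every $x_1$, so $g$ is concave.

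If $x(T)>-\infty$, the argument includes $x_1=x(T)$, and a finite concave decreasing function is continuous at its left endpoint. The limit at $+\infty$ was noted in Section \ref{s:G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:eff}]
Suppose that $f_o\notin\mathcal E_a$, so that $a\ge a_0$, and let $a'>a$. Apply Theorem \ref{t:main} with $\Psi=(1+a')\varphi$, $h=H_0e^\varphi$, $T=0$, $c\equiv1$ and the constraint in the definition of $C_f$. This is allowed because $he^{-\Psi}=H_0e^{-a'\varphi}$. We get $G(t)\ge e^{-t}G(0)=e^{-t}C_f$, and by Fubini's theorem
$$\int_M|f|^2_{H_0}=\int_M|f|_h^2+\int_0^{+\infty}e^t\int_{\{\varphi<-t\}}|f|^2_h\,dt\ge\Big(1+\frac1{a'}\Big)C_f .$$
Letting $a'\downarrow a$ contradicts the assumption. On the unit disc with $\varphi=\frac1{1+a}\log|z|^2$, $H_0=e^{-\varphi}$ and $f=dz$, we have $\int|f|^2_{H_0}=(1+\frac1a)C_f$ and $f_o\notin\mathcal E_a$.
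\end{proof}

\section{Proof of Theorem \ref{t:gain}}

Let $k(t)=c(t)e^{-t}$. Since \eqref{e:gain} fails, there are a Lebesgue point $t_*$ of $k$ and $s_0>t_*$ with $k(s_0)>2k(t_*)$. Choose $\eta>0$ so small that $t_*-\eta>T$ and $k\ne k(s_0)$ on a subset of positive measure of $(t_*+\eta,s_0)$. Let $I=[t_*-\eta/2,t_*+\eta/2]$. We shall construct a slightly non-radial $\Psi$ which equals $-s_0$ on most of $\Omega_{t_*}$.

\medskip
\emph{Step 1: A radial model.}
Take $\gamma\in C^\infty(\R)$ with $\gamma(y)=y$ for $y\le\eta$, $\gamma''<0$ on $(\eta,+\infty)$, and $\gamma'\ge1/2$. Write $z=e^{-y/2+i\theta}$. For $N>0$ and $t\in I$, put
$$\sigma(y):=t_*+\gamma(Ny),\qquad q(y):=k(\min\{\sigma(y),s_0\}),\qquad A(t):=\int_{(t-t_*)/N}^{+\infty}q(y)e^{-y}dy,$$
and let $\Delta_t$ be the disc $\{\sigma>t\}=\{y>(t-t_*)/N\}$. Since $A(t_*)\to k(s_0)$ as $N\to+\infty$, we can fix $N$ with $A(t_*)>2k(t_*)$. On $I$ we have
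$$\frac{d}{dx}\Big(\frac1A\Big)=\frac{e^{-(t-t_*)/N}}{NA(t)^2}.$$
The logarithmic derivative of the right side with respect to $t$ at $t_*$ equals $\frac1N\big(\frac{2k(t_*)}{A(t_*)}-1\big)<0$. Thus $1/A$ is not convex in $x$ on $I$.

\medskip
\emph{Step 2: Breaking the symmetry.}
For a weight $p$ on $\Delta_t$ and for $g$ in the Bergman space $A^2(\Delta_t)$, put $\ell_p(g):=\int_{\Delta_t}g\,\bar z^{-1}p\,dV$, and
$$\Lambda(t;p):=\sup_g\Big(2\re\ell_p(g)-\int_{\Delta_t}|g|^2p\,dV\Big)=\sup_{g\ne0}\frac{|\ell_p(g)|^2}{\int_{\Delta_t}|g|^2p\,dV}.$$
The function $q$ is not almost everywhere constant on $(\eta/N,+\infty)$. So there is a real $\chi\in C_c^\infty((\eta/N,+\infty))$ with $c_0:=\int(\chi e^{-y/2})'q\,dy\ne0$. For small $\lambda$, let
$$\Phi_\lambda(y,\theta):=(y+\lambda\chi(y)\cos\theta,\theta),\qquad\sigma_\lambda:=\sigma\circ\Phi_\lambda^{-1},\qquad q_\lambda:=q\circ\Phi_\lambda^{-1}.$$
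The diffeomorphism $\Phi_\lambda$ is the identity outside a compact annulus, which lies in every $\Delta_t$ and on which $\sigma''<0$. Hence $-\sigma_\lambda$ is subharmonic on $\C$ for small $\lambda$. By a change of variables and Cauchy's estimates on that annulus,
\begin{align*}
\ell_{q_\lambda}(g)&=\frac12\iint\big((zg)\circ\Phi_\lambda\big)(1+\lambda\chi'\cos\theta)\,q\,dy\,d\theta\\
&=\frac\lambda2\iint\partial_y(\chi zg)\cos\theta\;q\,dy\,d\theta+O(\lambda^2\|g\|)=\frac{\pi c_0\lambda}2\,g(0)+O(\lambda^2\|g\|).
\end{align*}
In the same way, $\int|g|^2q_\lambda\,dV=(1+O(\lambda))\int|g|^2q\,dV$ uniformly in $g$. Since $q$ is radial, the supremum of $|g(0)|^2/\int_{\Delta_t}|g|^2q\,dV$ is $1/(\pi A(t))$. Therefore $\lambda^{-2}\Lambda(t;q_\lambda)\to\pi c_0^2/(4A(t))$ for each $t\in I$. By Step 1, we can fix a small $\lambda$ for which $\Lambda(\cdot\,;q_\lambda)$ is not convex in $x$.

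\medskip
\emph{Step 3: Inserting a pole.}
Choose $R$ larger than the radii of all $\Delta_t$, $t\in I$. Let $v_j:=\re(1+z)^j$ on the sector $S_j:=\{|\arg(1+z)|<\pi/(2j)\}$, and $v_j:=0$ elsewhere. This function is subharmonic. Choose a closed disc in $S_j$ centered at $0$, and $\tau_j>0$ so small that $v_j+\tau_j\log|z/R|^2$ is positive on its boundary. Let $u_j$ be the latter function on this disc, and its positive part outside. Then $u_j$ is subharmonic on $\C$ and vanishes on $\{|z|<R\}\setminus S_j$. Near $0$ we have $u_j=\tau_j\log|\zeta|^2$ for a holomorphic coordinate $\zeta$. Put
$$s_j:=\min\{\sigma_\lambda,\ s_0-\epsilon_ju_j\},\qquad p_j:=k(s_j).$$

If $\epsilon_j>0$ is small, then $s_0-\epsilon_ju_j>t_*+\eta$ on $\{|z|<R\}$, so $\{s_j>t\}=\Delta_t$ for $t\in I$. We have $p_j=q_\lambda$ on $\Delta_t\setminus S_j$. Let $B_j:=\{\epsilon_ju_j<-1\}$. On $\Delta_t\setminus B_j$ we have $t<s_j\le s_0+1$, so there $p_j$ lies between two positive constants independent of $j$. The set $B_j$ is a neighborhood of $0$ of diameter at most $C_je^{-1/(2\epsilon_j\tau_j)}$. On it $s_j=s_0-\epsilon_ju_j$ for small $\epsilon_j$, since $\sigma_\lambda\ge t_*+Ny/2$ near $0$. Hence
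$$\int_{B_j}p_j|z|^{-2}dV\le\frac{C_j}{\epsilon_j}\int_{s_0+1}^{+\infty}k<+\infty,$$
where $C_j$ is independent of $\epsilon_j$. We can therefore choose the $\epsilon_j$ so that $B_j$ shrinks to $0$ and $\int_{B_j}p_j|z|^{-1}dV\to0$. Then $\int_{\Delta_t}|p_j-q_\lambda||z|^{-1}dV\to0$.

Treating a fixed small disc around $0$ and its complement separately, we see that the norms $(\int|g|^2p_j\,dV)^{1/2}$ are uniformly equivalent to that of $A^2(\Delta_t)$, and that $\ell_{p_j}\to\ell_{q_\lambda}$ in norm. It follows that $\Lambda(t;p_j)\to\Lambda(t;q_\lambda)$. Indeed, testing with a fixed $g$ bounds the lower limit. For the upper limit, the maximizers are bounded in $A^2(\Delta_t)$, so we may pass to a weakly and locally uniformly convergent subsequence and use Fatou's lemma. Thus $\Lambda(\cdot\,;p_j)$ is not convex in $x$ for some $j$.

Take $\Psi=-s_j$. Writing $f=1+zg$, we obtain for $t\in I$
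$$G(t)=2\inf_g\int_{\Delta_t}|z^{-1}+g|^2p_j\,dV=2\int_{\Delta_t}p_j|z|^{-2}dV-2\Lambda(t;p_j).$$
The first term on the right is a constant minus $2\pi x(t)/N$. So $G$ is finite on $I$ and is not concave in $x$. Theorem \ref{t:gain} is proved. \qed

\section{Proofs of Theorem \ref{t:curv} and Remark \ref{r:examples}}

Recall that the Nakano form of a smooth metric $|\xi|^2=\langle S\xi,\xi\rangle$, evaluated at $\sum\partial_j\otimes\xi^j$, is
\begin{equation}\label{e:nakform}
\sum\langle(S_{\bar l}S^{-1}S_j-S_{j\bar l})\xi^j,\xi^l\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:curv}]
$(1)\Rightarrow(2)$. By Theorem \ref{t:main} and Remark \ref{r:metrics}(3), it suffices to prove \eqref{e:P} for $H\otimes H'$ on small products of balls $D=D_1\times D_2\Subset(U\setminus V)\times\Delta$. Let $\omega$ be a product of complete K\"ahler metrics on $D_1$ and $D_2$ which dominates the Euclidean metric.

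The pull-back of $H$ satisfies the assumption of Lemma \ref{l:bochner} on $(D,\omega)$. Indeed, on a small product neighborhood with a product weight, the Bergman projections $\Pi_1,\Pi_2$ in the two factors commute. So $\|v-\Pi_1\Pi_2v\|^2\le\|v-\Pi_1v\|^2+\|v-\Pi_2v\|^2$, and these two terms are bounded by \eqref{e:P} and by H\"ormander's estimate on a disc, respectively.

Let $\phi,v$ be as in \eqref{e:P}, and let $S$ be the matrix of $H'e^{-\phi}$. If $D$ is small, then $\langle S\xi,\xi\rangle=\sum\rho_m|\ell_m(\xi)|^2$ with constant linear forms $\ell_m$ and smooth $\rho_m>0$. To see this, choose a basis $|\ell_m|^2$ of the hermitian forms in which $H'$ has positive coordinates at the center of $D$. Apply the matrix case of Lemma \ref{l:approx} with $k=w=S$, and put $\beta=\theta\alpha$. Summing \eqref{e:bochner} for the pairs $(\rho_m,\ell_m\alpha)$ and completing the square, we get
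$$\int\sum\langle(S_{\bar l}S^{-1}S_j-S_{j\bar l})\beta_j,\beta_l\rangle\le\|S^{-1}\vartheta(S\beta)\|_S^2+2\big\||\dbar\theta|\,\alpha\big\|_S^2 .$$
Here $S^{-1}\vartheta(S\beta)=\theta u-\iota_\theta\alpha$. By \eqref{e:nakform}, the integrand on the left is at least $\sum\phi_{j\bar l}\langle S\beta_j,\beta_l\rangle$. Let $\theta\to1$ with $0\le\theta\le1$ and $\sup|\dbar\theta|\to0$. Then $\int\sum\phi_{j\bar l}\langle S\alpha_j,\alpha_l\rangle\le\|u\|_S^2$. The last identity of Lemma \ref{l:approx} and the Cauchy-Schwarz inequality give
$$\|u\|_S^2+\delta\|\alpha\|^2_S\le\int_D|\dbar v|^2_{H\otimes H',\ddb\phi}\,e^{-\phi}.$$
As $\delta\to0$, a weak limit of $u$ solves $\dbar u=\dbar v$ with the same bound. This is \eqref{e:P}.

$(2)\Rightarrow(1)$. Let $U\Subset M\setminus V$ be a small ball, with a holomorphic frame $e_1,\dots,e_r$ of $K_M\otimes E$ near $\overline U$. Let $\phi$ and $v=\sum a_le_l$ be as in \eqref{e:P}, and let $\epsilon>0$. For $\xi=(\xi_0,\dots,\xi_r)\in\C^{r+1}$, define
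$$|\xi|^2_{H'}:=e^{-\phi-\epsilon|\tau|^2}\Big(\big|\xi_0+\tau\sum a_l\xi_l\big|^2+\sum|\xi_l|^2-|\tau|^2\big|\sum\xi_l\dbar a_l\big|^2_{\ddb\phi}\Big),$$
where $l$ runs from $1$ to $r$. At a point with $\tau=0$, choose coordinates with $\phi_{j\bar m}=\delta_{jm}$. By \eqref{e:nakform}, the Nakano form at $\partial_\tau\otimes\xi+\sum\partial_j\otimes\xi^j$ is $e^{-\phi}$ times
$$\epsilon|\xi|^2+\sum_j\Big(\Big|\xi_0^j-\sum_l\xi_l\frac{\partial a_l}{\partial\bar z_j}\Big|^2+\sum_l|\xi_l^j|^2\Big),$$
which is positive definite. So $H'$ is a Nakano positive metric on $\overline U\times\Delta$ if $\Delta$ is small.

Constrain the forms $(F_0,\dots,F_r)\wedge d\tau$ by $F|_{\tau=0}=f:=(0,e_1,\dots,e_r)$. Let $\|\cdot\|$ be the norm on $U$ for $He^{-\phi}$ and $\ddb\phi$, and let $d^2$ be the left side of \eqref{e:P}. Put $\varrho=e^{-t}$. The extension of $f$ that is constant in $\tau$ shows that $\limsup_{\varrho\to0}G/(2\pi\varrho)\le\|f\|^2$. By concavity, $G\le2\pi\varrho\|f\|^2$ for all $\varrho$.

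A competitor of finite norm is a holomorphic function of $\tau$ with values in $L^2(U)$. Write it as $F_0=\tau Z$ and $F_l=e_l+Y_l$, with $Y_l|_{\tau=0}=0$. Its squared norm on $U\times\{\tau\}$ is
$$e^{-\epsilon|\tau|^2}\Big(|\tau|^2\big\|Z+v+\sum a_lY_l\big\|^2+\sum\|e_l+Y_l\|^2-|\tau|^2\big\|\dbar v+\sum\dbar a_l\otimes Y_l\big\|^2\Big).$$
Let $y^2$ be the mean of $\sum\|Y_l\|^2$ on a small circle centered at $0$. Since $\|Z+v\|\ge d$, the mean of the above expression on that circle is at least
\begin{multline*}
e^{-\epsilon|\tau|^2}\Big(\|f\|^2+y^2+|\tau|^2\big(d^2-\|\dbar v\|^2-Cy-Cy^2\big)\Big)\\
\ge\|f\|^2+|\tau|^2\big(d^2-\|\dbar v\|^2-\epsilon\|f\|^2\big)-C'|\tau|^4,
\end{multline*}
with constants independent of the competitor. Integrate over $\{|\tau|^2<\varrho\}$, compare with $G\le2\pi\varrho\|f\|^2$, and let $\varrho\to0$. We get $d^2\le\|\dbar v\|^2+\epsilon\|f\|^2$. As $\epsilon$ is arbitrary, \eqref{e:P} holds.
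\end{proof}

\begin{proof}[Proof of Remark \ref{r:examples}]
Both examples come from negative direct images; see \cite{Var} for a related discussion of $L^2$ extension. Let $\pi:Y\to\PP^1$ be a proper submersion and $(E,h)$ a smooth hermitian bundle on $Y$. Suppose that $K_{Y/\PP^1}\otimes E$ has a one-dimensional space of sections on each fiber, and that its direct image is $\mathcal O(-d)$ with $d>0$. The standard frame $e$ of $\mathcal O(-d)$ over $\C$ has squared fiber norm comparable to $(1+|\tau|^2)^d$. On $M=\pi^{-1}(\C)$, take $\Psi=\log|\tau|^2$, $c\equiv1$, and the forms $g(\tau)e\wedge d\tau$ with $g(0)=1$. Then $G(t)$ is comparable to $e^{-(d+1)t}$ as $t\to-\infty$, so it is not concave in $e^{-t}$.

For the first assertion, let $Y=\PP^1_z\times\PP^1_\tau$, and define $E$ by
$$0\to\mathcal O(-3,-1)\to\mathcal O^3\to E\to0,$$
using three general sections of $\mathcal O(3,1)$. They have no common zero. They are linearly independent on every fiber, since a general pencil of $3\times4$ matrices misses the locus of rank at most $2$, which has codimension $2$. The quotient metric on $E$ is Griffiths semi-positive. By the long exact sequence and Serre duality on the fibers, the direct image is the kernel of a surjection $\mathcal O(-1)^4\to\mathcal O^3$. So $d=4$.

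For the second assertion, let $Y$ be the twistor space of a flat $4$-torus, and let $E$ be trivial with $h=1$. Then $K_{Y/\PP^1}=\pi^*\mathcal O(-2)$ (see \cite{HKLR}), so $d=2$, and $|\tau|^2$ is a plurisubharmonic exhaustion of $M$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{l:L2}}

\subsection{Some results used in the proof of Lemma \ref{l:L2}}

\begin{Lemma}[{\cite{Dem92}, \cite[Theorem 2]{BK}}]\label{l:reg}
Let $\psi$ be a locally bounded plurisubharmonic function on a hermitian manifold $(Y,\omega_0)$. On every relatively compact open subset of $Y$ there are smooth functions $\psi_j\downarrow\psi$ with $\ddb\psi_j\ge-\epsilon_j\omega_0$ and $\epsilon_j\to0$.
\end{Lemma}

The construction in the next lemma goes back to Grauert \cite{Gra}.

\begin{Lemma}\label{l:complete}
If $(Y,\omega)$ is a complete K\"ahler manifold and $V$ is a nowhere dense analytic subset, then $Y\setminus V$ has a complete K\"ahler metric.
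\end{Lemma}

\begin{proof}
Take a locally finite cover by open sets $U_j\Subset Y$, on which $V$ is the zero set of a holomorphic tuple $f_j$ with $|f_j|^2<e^{-e}$. Take real $\theta_j\in C_c^\infty(U_j)$ such that the interiors of the sets $\{\theta_j=1\}$ cover $Y$. Put $u_j:=1/\log(-\log|f_j|^2)\in(0,1)$. The function $u(y)=1/\log(-y)$ satisfies $u'>0$ and $u''\ge(u'/u)^2$ for $y<-e$. Hence
$$\ddb u_j\ge i\partial\log u_j\wedge\dbar\log u_j\ge i\partial u_j\wedge\dbar u_j .$$
By the Cauchy-Schwarz inequality, $\ddb(\theta_j^2u_j)\ge\frac12\theta_j^2\,i\partial\log u_j\wedge\dbar\log u_j-C_j\omega$. Choose $\epsilon_j>0$ with $\sum\epsilon_jC_j\le\frac12$. Then $\omega+\sum\epsilon_j\ddb(\theta_j^2u_j)\ge\omega/2$ is complete on $Y\setminus V$, because $\log u_j\to-\infty$ along $V$.
\end{proof}

When $\Psi$ is discontinuous, its poles may accumulate at the boundary of $\Omega_{t_0}$. The next lemma controls $f$ near such points. It is what allows us to dispense with assumption (d) and with smooth approximations of $H$.

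\begin{Lemma}\label{l:int}
Let $\Psi$ be plurisubharmonic near $0\in\C^n$. Let $f$ be holomorphic on $\{\Psi<0\}$ and square integrable on $\{-1\le\Psi<0\}$. Then for each $q\in[1,+\infty)$ there are $t>0$ and a neighborhood $U$ of $0$ such that $f\in L^q(U\cap\{\Psi<-t\})$.
\end{Lemma}

\begin{proof}
Let $\mathbb B$ be the unit ball. Let $u\le0$ be plurisubharmonic on $8\mathbb B$ with $\max_{\overline{\mathbb B}}u\ge-1$, and put $u^\sharp(\zeta):=\sup_\theta|u(e^{i\theta}\zeta)|$. We claim that
\begin{equation}\label{e:uniform}
\int_{\mathbb B}e^{-u/2}dV\le C_n,\qquad\int_{\mathbb B}u^\sharp\,dV\le C_n .
\end{equation}
By \cite[\S4.4]{Hor}, $\int_{\mathbb B/2}e^{-\psi}dV$ is uniformly bounded for plurisubharmonic $\psi<1$ on $\mathbb B$ with $\psi(0)=0$. Applying this on a ball of radius $7$ centered at a maximum point of $u|_{\overline{\mathbb B}}$ gives the first bound.

For the second bound, we show that on every complex line through $0$,
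$$\int_0^1u^\sharp(\varrho)\,d\varrho\le C\int_0^{2\pi}|u(e^{i\theta})|\,d\theta .$$
By the Riesz decomposition on the disc of radius $8$, it suffices to check this when $-u$ is a positive harmonic function or the Green function with a pole $a$. If $u$ is harmonic on the disc of radius $2$, use Harnack's inequality. If $|a|<2$, then $u^\sharp(\varrho)\le\log(16/|\varrho-|a||)$, while the mean of $|u|$ on the unit circle is at least $\log4$. Now average over the lines. The mean of $|u|$ on $\partial\mathbb B$ is at most its mean on $\mathbb B$, so \eqref{e:uniform} follows.

The lemma is trivial if $\Psi(0)<0$. Otherwise we may assume that $\Psi$ is defined and at most $A$ near $2\overline{\mathbb B}$, where $A>0$. Let $z$ be close to $0$ with $\Psi(z)<0$, and let $\delta=\delta(z)\in(0,|z|]$ be its distance to $\{\Psi\ge0\}$. The function $\mu(\varrho):=\max_{|\zeta-z|\le\varrho}\Psi(\zeta)$ is convex in $\log\varrho$, with $\mu(\delta)\ge0$ and $\mu(1)\le A$. Hence
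$$\mu(8\delta)-\mu(\delta)\le\frac1L,\qquad\text{where }L:=\frac{\log(1/\delta)}{A\log8}.$$
So \eqref{e:uniform} applies to $u(\zeta):=L(\Psi(z+\delta\zeta)-\mu(8\delta))$, which satisfies $u(\zeta)\le L\Psi(z+\delta\zeta)$.

Since $L$ is large, the circled set $\{u^\sharp\le L\}$ occupies at least half of $\mathbb B$. On it, $-1\le\Psi(z+\delta\zeta)<0$. The submean inequality for $|f|^2$ on its circles gives $|f(z)|\le C\delta^{-n}$. By the first bound in \eqref{e:uniform}, the volume of $(z+\delta\mathbb B)\cap\{\Psi<-t\}$ is at most $C_n\delta^{2n+\gamma t}$, where $\gamma=1/(2A\log8)$.

Let $U$ be a small ball around $0$, and $E_j:=\{z\in U:2^{-j-1}<\delta(z)\le2^{-j}\}$. This set is covered by $O(2^{2nj})$ balls $z+\delta(z)\mathbb B$ with $z\in E_j$. Thus $\int_{E_j\cap\{\Psi<-t\}}|f|^qdV\le C2^{j(nq-\gamma t)}$. These bounds are summable if $\gamma t>nq$.
\end{proof}

\subsection{Proof of Lemma \ref{l:L2}}
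Let $p,V$ be as in Definition \ref{d:nak}. By Lemma \ref{l:complete}, $Y:=M\setminus(X\cup V)$ has a complete K\"ahler metric $\omega_0$. As $H$ is locally bounded below, Lemma \ref{l:int} applies to $\Psi+t_0$ and the components of $f$ near every point of $M$. Take $q=2p/(p-1)$. Together with \eqref{e:strips} and H\"older's inequality, it shows that $f$, extended by zero, satisfies
\begin{equation}\label{e:locint}
f\in L^2_{loc}(M),\qquad|f|^2_H\in L^1_{loc}(Y).
\end{equation}
The functions $b,k,w,\rho$ are constant on some interval $[R,+\infty)$ with $R>t_2$. So we may replace $s$ by $\min\{s,R\}$, which is locally bounded. The ratios $w/k$ and $\rho/w$ are bounded on $\R$, being constant near both ends. Denote $J:=\int_Mw(s)|b'(s)||f|_H^2<+\infty$, and fix a continuous function $s_-<s$ on $Y$. Below, $C$ denotes constants independent of $\delta$.

\medskip
\emph{Step 1: Regularization.}
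Let $\delta\in(0,1)$. By completeness, there is $\theta\in C_c^\infty(Y)$ with $0\le\theta\le1$, $|\dbar\theta|_{\omega_0}\le\delta$ and $\int_Y(1-\theta)^2w(s)|b'(s)||f|^2_H<\delta^2$. We choose it so that every compact subset of $Y$ lies in $\{\theta=1\}$ for small $\delta$. Let $D\Subset Y$ be an open set containing its support.

By Lemma \ref{l:reg}, compactness of $\overline D$, \eqref{e:locint} and dominated convergence, there is a smooth function $\sigma$ near $\overline D$ such that
$$s_-<\sigma\le s,\qquad\ddb\sigma\le\delta^2\omega_0,\qquad\int_D(s-\sigma)\,\omega_0^n<\delta,$$
\begin{equation}\label{e:choice}
\int_Dw(\sigma)|b'(\sigma)||f|^2_H\le J+\delta,\qquad\int_D(1-\theta)^2w(\sigma)|b'(\sigma)||f|^2_H\le\delta^2 .
\end{equation}
Since $\sigma\le s$, the form $v:=(1-b(\sigma))f$ is smooth near $\overline D$, and $\dbar v=|b'(\sigma)|\,\dbar\sigma\otimes f$. We give $D$ the K\"ahler metric
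$$\omega:=2\omega_0+\ddb\log(1+e^{-\sigma})\ge\omega_0+\frac{i\partial\sigma\wedge\dbar\sigma}{4\cosh^2(\sigma/2)} .$$
Then $|\dbar v|^2_{H,\omega}\le C|b'(\sigma)||f|_H^2$. In Step 2, the functions $b,b',k,w,\rho$ are evaluated at $\sigma$.

\medskip
\emph{Step 2: Solving the $\dbar$-equation with an error term.}
Let $u,\alpha$ be given by Lemma \ref{l:approx} on $(D,\omega)$. Put $\beta:=\theta\alpha$ and
$$\mu^2:=\|u\|^2_k+\delta\|\alpha\|_w^2=(\dbar v,\alpha)_w .$$
From $w'=kb$ and $\rho'=wb$ we get $\vartheta(w\beta)=w\,\vartheta\beta-kb\,\iota_\sigma\beta$ and $\rho''=kb^2+wb'$. Hence
$$Q_\rho(\beta)=\int_D\Big(\frac{|\vartheta(w\beta)|^2}k+\Big(\rho-\frac{w^2}k\Big)|\vartheta\beta|^2-w|b'||\iota_\sigma\beta|^2+wb\,(\ddb\sigma)[\beta]\Big).$$
The second term is nonpositive by assumption, and the last one is at most $\delta^2w|\alpha|^2$. Moreover $\vartheta(w\beta)=\theta ku-w\,\iota_\theta\alpha$. Since $w\le Ck$, $\rho\le Cw$ and $|\dbar\theta|_\omega\le\delta$, Lemma \ref{l:bochner} gives
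$$\int_Dw|b'||\iota_\sigma\beta|^2\le\big(\|u\|_k+C\delta\|\alpha\|_w\big)^2\le(1+C\sqrt\delta)^2\mu^2 .$$
By \eqref{e:choice}, $\|(1-\theta)\dbar v\|_w\le C\delta$. Therefore
$$\mu^2=\int_Dw|b'|\langle f,\iota_\sigma\beta\rangle+((1-\theta)\dbar v,\alpha)_w\le\sqrt{J+\delta}\,(1+C\sqrt\delta)\mu+C\sqrt\delta\,\mu .$$
Thus $\limsup_{\delta\to0}\mu^2\le J$.

\medskip
\emph{Step 3: Letting $\delta\to0$.}
Let $K\subset Y$ be compact. As $s_-<\sigma\le R$, the functions $k(\sigma)$ and $w(\sigma)$ lie between positive constants on $K$, uniformly in small $\delta$. The functions $\log(1+e^{-\sigma})$ are locally uniformly bounded, so integration by parts against a fixed cut-off function shows that $\int_K\omega\wedge\omega_0^{n-1}$ is bounded. Diagonalizing $\omega$ with respect to $\omega_0$ and using the Cauchy-Schwarz inequality, we obtain, for the $L^1$ norm defined by fixed smooth metrics,
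$$\|\delta\alpha\|_{L^1(K)}\le C_K\,\delta\|\alpha\|_{w(\sigma)}\Big(\int_K\omega\wedge\omega_0^{n-1}\Big)^{1/2}\le C_K'\sqrt\delta\,\mu\to0 .$$
Along a sequence $\delta\to0$, we have $\sigma\to s$ almost everywhere, and $\mathbb I_D\sqrt{k(\sigma)}\,u$ converges weakly in $L^2(Y,H)$. Write the limit as $\sqrt{k(s)}\,u_0$. Then $\int_Y|u_0|^2_Hk(s)\le J$, and $u\to u_0$ weakly in $L^2_{loc}(Y)$. By \eqref{e:locint}, $v\to(1-b(s))f$ in $L^2_{loc}(Y)$. Since $\dbar(v-u)=\delta\alpha\to0$, the form
$$\tilde f:=(1-b(s))f-u_0$$
is holomorphic on $Y$. It belongs to $L^2_{loc}(M)$, by \eqref{e:locint} and because $k(s)H$ is locally bounded below on $M$. So it extends holomorphically across $V$ and $X$, and it satisfies the required estimate. Lemma \ref{l:L2} is proved. \qed

\end{document}
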